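\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\wt}{\mathsf{write}}
\newcommand{\sel}{\mathsf{sel}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{The Complexity of Competitive Paging on Access Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the access graph model of Borodin, Irani, Raghavan and Schieber, a paging algorithm with a cache of size $k$ serves request sequences that are walks in a known graph $G$. A polynomial-time algorithm comes within a constant factor of the best deterministic competitive ratio $c_k(G)$, but the complexity of the ratio itself has remained undetermined. We show that $(i)$~deciding whether $c_k(G)\ge k-1$ is EXPTIME-complete, already for undirected graphs, and $(ii)$~approximating $c_k(G)$ with additive error $\varepsilon$ is PSPACE-complete when $1/\varepsilon$ is given in unary. For the design of paging algorithms, we obtain that $(i)$~one algorithm, using space polynomial in the graph and in $1/\varepsilon$, is within $\varepsilon$ of optimal on every access graph, and $(ii)$~no polynomial-space algorithm is exactly optimal on every access graph unless PSPACE $=$ EXPTIME.
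\end{abstract}

\section{Introduction}

\head{Paging and access graphs.}
A paging algorithm keeps $k$ pages in a cache and pays one unit, a \emph{fault}, whenever a requested page is absent. The best deterministic online algorithms pay $k$ times the offline optimum in the worst case~\cite{ST85}. On real programs they do much better, because requests are local. To capture locality, Borodin, Irani, Raghavan and Schieber~\cite{BIRS95} restrict the request sequences to the walks in an \emph{access graph} $G$, whose vertices are the pages. The best deterministic competitive ratio on these sequences, written $c_k(G)$, is the benchmark against which algorithms are measured in this model~\cite{BE98}.

\head{Decision problems.}
The model raises two computational questions. How hard is it to compute $c_k(G)$ from $G$ and $k$? What resources are needed by a \emph{universal} paging algorithm, which receives $G$ and $k$ and must achieve this ratio? If a constant factor may be lost, polynomial time suffices for the second task~\cite{IKP96}. For the exact ratio, which is computable, we know of no earlier hardness result. We answer both questions.

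\head{Obstacles to a reduction.}
An access graph gives little control over the adversary who produces the requests. It has only $n$ vertices, and its edges can be crossed in both directions. The ratio ignores every finite prefix, so the adversary can begin by installing any cache content he likes. Moreover, the offline algorithm chooses its evictions with hindsight, so the adversary can keep several offline caches possible and decide among them later. A reduction has to show that none of this helps him, down to an exponentially small margin.

\begin{table}[tb]
\centering
\begin{tabular}{|l||l|l|}
\hline
~accuracy~ & ~computing the ratio~ & ~achieving it by a universal algorithm~\\
\hline\hline
~constant factor~ & ~--~ & ~polynomial time~\cite{IKP96}~\\
\hline
~additive $\varepsilon$, unary $1/\varepsilon$~ & ~\textbf{PSPACE-complete} (Thm.~\ref{thm:approx})~ & ~\textbf{polynomial space} (Thm.~\ref{thm:universal})~\\
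\hline
~exact~ & ~\textbf{EXPTIME-complete} (Thm.~\ref{thm:exact})~ & ~\textbf{not in polynomial space unless}~\\
 & & ~\textbf{PSPACE $=$ EXPTIME} (Thm.~\ref{thm:universal})~\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Deterministic paging on undirected access graphs, with $G$ and $k$ in the input. Bold entries are proved here.}
\label{tab:results}
\end{table}

\head{Our contributions.}
Table~\ref{tab:results} gives an overview.
\begin{enumerate}
\item \emph{Exact value.} Deciding whether $c_k(G)\ge k-1$ is EXPTIME-complete. In contrast, $c_k(G)=k$ holds exactly when $G$ has a clique on $k+1$ pages, which is an NP-complete condition.
\item \emph{Additive approximation.} Computing $c_k(G)$ up to an inverse polynomial error is PSPACE-complete.
\item \emph{Universal algorithms.} Polynomial space suffices to come within any inverse polynomial error of $c_k(G)$. It does not suffice to attain $c_k(G)$, unless PSPACE $=$ EXPTIME.
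\end{enumerate}
The lower bounds rest on an \emph{exchange game}, in which the adversary adds a page to the cache and the algorithm removes one. The adversary may only add a page that satisfies a domination condition. We show that, on suitable graphs, he can force ratio $k-1$ if and only if he can play this game forever. We then encode a computation in the set of pages \emph{absent} from the cache, and let the domination condition check its steps.

\head{Related work.}
Borodin et al.~\cite{BIRS95} bound $c_k(G)$ from below through subtrees and vine decompositions on $k+1$ vertices, and introduce the algorithm FAR. Irani, Karlin and Phillips~\cite{IKP96} prove that FAR is optimal up to a constant factor on undirected graphs. Fiat and Karlin~\cite{FK95} obtain a randomized counterpart, and Fiat and Mendel~\cite{FM97} obtain both guarantees without advance knowledge of the graph. Chrobak and Noga~\cite{CN99} show that LRU is never worse than FIFO.

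Fiat and Mendel~\cite[Sect.~1.6]{FM97} describe~\cite{BIRS95} as proving the existence of an optimal algorithm in polynomial space. We have not checked the exact formulation in~\cite{BIRS95}, and we do not use it. Theorem~\ref{thm:universal} delimits what such a statement can say when both $G$ and $k$ are inputs and all memory is counted. It holds up to any additive error, and it fails for exact optimality unless PSPACE $=$ EXPTIME.

The closest hardness result that we know is due to Burley and Irani~\cite{BI97}, who prove that determining the competitive ratio of a metrical task system with a given task set is PSPACE-hard. There the metric and the tasks are designed by the reduction. Here every fault costs one, and only the graph and the cache size can be designed. Monniaux and Touzeau~\cite{MT19} study the complexity of analysing a fixed replacement policy on a control flow graph, with no comparison to the offline optimum.

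Our upper bounds use known methods: a finite summary of the offline optimum~\cite{KP00}, and the reduction of competitive analysis to a mean-payoff game, as in~\cite{CPKS18}. In the lower bound, the opponent can restart the simulation of an alternating machine. This device is used for window mean-payoff games by Chatterjee, Doyen, Randour and Raskin~\cite{CDRR15}.

\section{Preliminaries}

\head{Access graphs.}
An \emph{access graph} is a finite simple undirected graph $G=(V,E)$. Its $n$ vertices are called \emph{pages}. The cache size satisfies $2\le k<n$, and we put $h=n-k$. A \emph{walk} is a finite sequence of pages in which consecutive pages are equal or adjacent. A \emph{non-neighbour} of $x$ is a page that is distinct from $x$ and not adjacent to it. A set $S$ \emph{dominates} $D$ if every page of $D$ lies in $S$ or has a neighbour in $S$. We write $C+x$ and $C-y$ for $C\cup\{x\}$ and $C\setminus\{y\}$.

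\head{Paging.}
A request is a \emph{hit} if the page is cached and a \emph{fault} otherwise. On a fault the algorithm loads the page and, if the cache is full, evicts one other page. Algorithms that load and evict at other times, paying one unit per load, can be simulated online in this form at no extra cost~\cite{BE98}. We write $\Alg(\sigma)$ for the number of faults of a deterministic online algorithm on a walk $\sigma$, and $\Opt(\sigma)$ for the offline minimum. Caches are initially empty unless stated otherwise.

The offline rule of Belady~\cite{Bel66} evicts a page whose next request is furthest in the future. It is optimal however ties are broken. A run of this rule restricts to a run of the same rule on each prefix, so it is optimal on all prefixes at once.

\head{Competitive ratio.}
An online algorithm is \emph{$c$-competitive} on $G$ if there is a constant $b$ such that $\Alg(\sigma)\le c\cdot\Opt(\sigma)+b$ for all walks $\sigma$. Its \emph{ratio} is the infimum of such $c\ge0$, and $c_k(G)$ is the infimum of the ratios of all online algorithms. Changing the initial caches affects only $b$.

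\head{Games and alternation.}
Consider a finite two-player game graph with integer weights and an initial vertex. Either the maximizer has a positional strategy under which all reachable cycles have non-negative weight, or the minimizer has one under which they all have negative weight~\cite{EM79}. Which case holds can be decided in time polynomial in the size of the graph and in the largest absolute weight~\cite{ZP96}.

Alternating Turing machines accept exactly EXPTIME in polynomial space, and exactly PSPACE in polynomial time~\cite{CKS81}. We may assume that they halt on all branches and that each non-halting configuration has two transitions.

In all games below, the players are called the \emph{adversary} and the \emph{pager}. In the games of Sect.~\ref{sec:exchange} and Sect.~\ref{sec:lower}, the adversary loses when he has no move. The pager \emph{wins within $L$ rounds} if he can ensure that the adversary makes at most $L$ moves.

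\section{Epochs and the Exchange Game}
\label{sec:exchange}

This section relates paging to a game on sets of $k$ pages. Sect.~\ref{sec:epochs} cuts a walk into epochs and defines the game. Sect.~\ref{sec:adv} turns a strategy of the adversary into a lower bound on $c_k(G)$, and Sect.~\ref{sec:pager} turns a strategy of the pager into an upper bound.

\subsection{Definitions and a first example}
\label{sec:epochs}

\head{Epochs.}
Let the online and offline caches start with the same $k$ pages. Fix a walk $\sigma$ and a run of Belady's rule on it. This run faults exactly on the requests that increase the value of $\Opt$ on the current prefix. An online algorithm can therefore recognize these requests, although it does not know which page the offline run evicts. Each of them opens an \emph{epoch}, which lasts until just before the next one. There are $\Opt(\sigma)$ epochs.

For epoch $i\ge1$, let $x_i$ be its first request, $P_i$ the set of pages requested in it, and $O_i$ the offline cache during it. Let $P_0=O_0$ be the initial cache, and put $Q_i=O_{i-1}+x_i$. Then
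\begin{equation}\label{eq:epoch}
x_i\notin O_{i-1},\qquad |Q_i|=k+1,\qquad P_i\subseteq O_i\subset Q_i .
\end{equation}
Epoch $i$ is \emph{full} if $|P_i|=k$, in which case $P_i=O_i$. We regard epoch $0$ as full. When an epoch is understood, $u_1=x_i,u_2,u_3,\dots$ are its pages in order of first request. Since $\sigma$ is a walk,
\begin{equation}\label{eq:walk}
u_{j+1}\text{ is adjacent to one of }u_1,\dots,u_j .
\end{equation}

An online algorithm is \emph{careful} if it never evicts a page requested in the current epoch. This is possible because $|P_i|\le k$. A careful algorithm holds $P_i$ at the end of epoch $i$. Call a page of $P_i$ \emph{wasted} if its first request in the epoch is a hit, and let $w_i$ be the number of wasted pages. A careful algorithm has exactly $|P_i|-w_i$ faults in epoch $i$. In particular $c_k(G)\le k$.

\head{The threshold $k$.}
The following elementary fact shows how~\eqref{eq:walk} forces waste.

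\begin{proposition}\label{prop:clique}
We have $c_k(G)=k$ if and only if $G$ contains a clique on $k+1$ pages.
\end{proposition}

\begin{proof}
The lower bound of~\cite{ST85} uses only $k+1$ pages, so it applies to such a clique. Assume that there is none. The \emph{stamp} of a page is the index of the last epoch that it opened, or $0$. Consider the careful algorithm that, on a fault at $x_i$, evicts a non-neighbour of $x_i$ if it can. In every other case it evicts a permitted page of largest stamp.

Suppose that epochs $j,\dots,j+k+1$ have $k$ faults each, and let $j<i\le j+k+1$. During epoch $i$ exactly one page of $Q_i$ is missing at any time, so each $u_{\ell+1}$ is the page evicted at $u_\ell$. By~\eqref{eq:walk} for $u_2$, the page $x_i$ is adjacent to all of $P_{i-1}$. Hence all evictions follow the stamps, and the page of $P_{i-1}\setminus P_i$ has the smallest stamp in $P_{i-1}$. By induction, $x_{j+1},\dots,x_i\in P_i$ for $i\le j+k$. So $x_{j+1},\dots,x_{j+k+1}$ form a clique, a contradiction. Thus $c_k(G)\le k-1/(k+2)$.\qed
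\end{proof}

\head{The exchange game.}
At threshold $k-1$, the adversary can afford one wasted page per epoch. He must spend it on a page that connects him to the first evicted page and lets him reach all others directly.

\begin{definition}
Let $D\subseteq V$. Two distinct non-adjacent pages $a,b\in D$ are \emph{linked in $D$} if they have a common neighbour $u\in D$ such that $\{a,u,b\}$ dominates $D$. A page $x\in D$ is \emph{central in $D$} if it is linked in $D$ to each of its non-neighbours in $D$.

A position of the \emph{exchange game} is a set $C$ of $k$ pages. In a round, the adversary picks a page $x\notin C$ that is central in $C+x$, and then the pager picks $y\in C$. The next position is $C+x-y$.
\end{definition}

\subsection{Strategies of the adversary}
\label{sec:adv}

As in the lower bounds of~\cite{BIRS95}, the adversary chases a missing page inside a set of $k+1$ pages. Here the set changes from one phase to the next.

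\begin{lemma}\label{lem:adv}
If the adversary can play the exchange game forever from some position, then $c_k(G)\ge k-1$.
\end{lemma}

\begin{proof}
Fix an online algorithm. We build a walk in phases, one for each round of the game. Let $C$ be the current position, let $x$ be the adversary's move, and put $D=C+x$. The online cache will be empty before the first phase and equal to $C$ before each later one. The phase starts with a request to $x$, which is a fault. Let $S$ be the connected set of pages requested so far in the phase. We repeat the following steps.
\begin{enumerate}
\item While some page of $S$ is missing from the cache, walk to it inside $S$. If this goes on forever, the online cost is unbounded and the offline cost is bounded, so we are done.
\item Now $S$ is cached. If $|S|=k$, end the phase. Otherwise choose a page $t\in D$ that is not cached.
\item If $t$ has a neighbour in $S$, walk to that neighbour inside $S$ and request $t$.
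\item If not, $t$ is linked to $x$ through some $u\in D$, and $u\notin S$. Walk to $x$ inside $S$ and request $u$. Then request $t$, unless $S$ already has $k$ pages.
\end{enumerate}
After step 4, either $|S|=k$ or $S$ dominates $D$. So this step occurs at most once in the phase. Every page of $S$ other than $u$ causes a fault, which gives at least $k-1$ faults.

At the end of the phase the cache is $S=D-y$ for some $y\in C$. We take $y$ as the pager's reply. The adversary's next move $x'$ is central in $S+x'$, so it has a neighbour in $S$. We walk to this neighbour inside $S$ and start the next phase. An offline algorithm can hold the final set $S$ throughout each phase, and consecutive sets differ in one page. After $j$ phases, $\Alg\ge j(k-1)$ and $\Opt\le k+j$.\qed
\end{proof}

\subsection{Strategies of the pager}
\label{sec:pager}

The converse must cover all walks, including those with epochs that are not full. By ending an epoch one page early, the adversary gives up one fault. In return the offline cache stays undetermined, and he may be able to avoid waste in the next epoch. We need this trade to be a strict loss. The algorithm achieves this by controlling which page is missing when an epoch ends early.

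\begin{definition}
A set $Z\subseteq V$ is a \emph{reserve} if $|Z|\ge h+4$ and every $z\in Z$ has at least $h+2$ non-neighbours in common with every $x\in V$.
\end{definition}

If $Z$ is a reserve, every set of $k+1$ pages contains at least five pages of $Z$. Also, every set of at least $k-1$ pages contains a common non-neighbour of any given $z\in Z$ and $x\in V$.

\begin{lemma}\label{lem:pager}
Let $k\ge5$ and let $Z$ be a reserve. Suppose that, from every position, the pager wins the exchange game within $L$ rounds while removing only pages of $Z$. Then
\[
c_k(G)\le k-1-\frac1{L+9}.
\]
\end{lemma}

\begin{proof}
Let $\rank(C)\le L$ be the least number of rounds within which the pager wins from $C$ in this way. For each move $x$ of the adversary in $C$, fix $y(C,x)\in C\cap Z$ with $\rank(C+x-y(C,x))<\rank(C)$.

\smallskip\noindent\emph{The algorithm.}
The algorithm is careful. If $|P_{i-1}|\le k-2$, it obeys no other rule in epoch $i$. Otherwise it selects a \emph{bait} $t\in P_{i-1}$ as follows, and evicts it if $x_i$ is a fault.
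\begin{itemize}
\item If epoch $i-1$ is full and $x_i$ is not central in $P_{i-1}+x_i$, the bait is a non-neighbour of $x_i$ that is not linked to $x_i$ in this set.
\item In all other cases the epoch has a \emph{guard} $g\in Z$, and the bait is a common non-neighbour of $x_i$ and $g$. If epoch $i-1$ is full, then $g=y(P_{i-1},x_i)$. If not, $g$ is the most recently evicted page when that page lies in $Z$, and an arbitrary page of $Z$ otherwise.
\end{itemize}
At any later fault of the epoch, the algorithm considers the cached pages not yet requested in the epoch. It evicts one from the first non-empty class of this list:
\begin{enumerate}
\item pages outside $P_{i-1}$;
\item pages with no neighbour among the pages requested in the epoch, the current request included;
\item pages outside $Z$;
\item pages other than the guard;
\item the guard.
\end{enumerate}

The \emph{deficit} of epoch $i$ is $d_i=k-1-|P_i|+w_i$, so the epoch has $k-1-d_i$ faults. We always have $d_i\ge-1$, and $d_i\ge0$ if the epoch is not full. We use two further notions.
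\begin{itemize}
\item Epoch $i$ is \emph{settled} if $|P_i|=k-1$ and it ends with online cache $Q_i-z$, where $z$ is the most recently evicted page and $z\in Z$.
\item Epoch $i$ is \emph{regular} if $|P_{i-1}|,|P_i|\ge k-1$, none of $u_3,u_4,\dots$ is wasted, the online cache just before the first request to $u_3$ is $Q_i-u_3$, and the set $Q_i'=Q_i\setminus\{u_1,u_2,u_3\}$ is contained in $P_{i-1}$.
\end{itemize}

\smallskip\noindent\emph{Claim A. Let epoch $i$ be regular. Then $\{u_1,u_2,u_3\}$ dominates $Q_i$. If the epoch is not full, it is settled. If it is full and has a guard $g\in Q_i'$, then $P_i=Q_i-g$.}

From $u_3$ on, exactly one page of $Q_i$ is missing. So $u_{j+1}$ is the page evicted at $u_j$, for $j\ge3$. Class 1 is empty at these faults. If class 2 were non-empty at $u_3$, then $u_4$ would violate~\eqref{eq:walk}. This proves domination, and class 2 stays empty afterwards. The $k-2$ pages of $Q_i'$ are therefore evicted in an order that has the pages outside $Z$ first and the guard, if it lies in $Q_i'$, last. At least two pages of $Q_i'$ lie in $Z$, so the last two in the order do. The final eviction takes the last page but one if $|P_i|=k-1$, and the last page if $|P_i|=k$. The claim follows.

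\smallskip\noindent\emph{Claim B. Let epoch $i-1$ be full. If epoch $i$ is full, then $d_i\ge0$, and $d_i=0$ implies $\rank(P_i)<\rank(P_{i-1})$. If epoch $i$ is not full, then either $d_i\ge2$, or $d_i=1$ and the epoch is settled.}

The epoch starts with online cache $P_{i-1}=O_{i-1}$. So $x_i$ is a fault, after which the bait $t$ is the only missing page of $Q_i$. If $|P_i|=1$, then $d_i=k-2\ge2$. Otherwise $u_2$ is adjacent to $x_i$, so it differs from $t$ and is wasted. The claim is now immediate unless $w_i=1$ and $|P_i|\ge k-1$.

In that case $u_3=t$ and the epoch is regular. By~\eqref{eq:walk}, $t$ is adjacent to $u_2$. By Claim~A, $t$ is then linked to $x_i$ in $Q_i$. Given the choice of the bait, $x_i$ must be central in $Q_i$, and the guard is $g=y(P_{i-1},x_i)$. As $g$ is a non-neighbour of $t$, it is neither $u_2$ nor $u_3$, so $g\in Q_i'$. Claim~A gives both conclusions.

\smallskip\noindent\emph{Claim C. Let epoch $i-1$ be settled. Then $d_i\ge0$, and $d_i\ge1$ if epoch $i$ is not full.}

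It suffices to rule out that $|P_i|\ge3$ and $w_i=0$. Write $Q_{i-1}=P_{i-1}+y+z$, where the online cache at the start of epoch $i$ is $P_{i-1}+y$. The guard of epoch $i$ is $z$. At the start of epoch $i-1$, Belady's rule evicted one of $y,z$ and kept the other. Neither page is requested in epoch $i-1$.

We first show that $x_i\notin Q_{i-1}$. Otherwise, by~\eqref{eq:epoch}, $x_i$ would be the evicted one of $y,z$. It would then be requested before the page that was kept, contrary to Belady's rule.

So $x_i$ is a fault, and the algorithm evicts a common non-neighbour $t\in P_{i-1}$ of $x_i$ and $z$. The page $u_2$ lies in $Q_{i-1}$ and is a fault, so it is $t$ or $z$. It is adjacent to $x_i$, so $u_2=z$. Hence $O_{i-1}=P_{i-1}+z$ and $y\notin Q_i$. At $u_2$ the algorithm evicts $y$, the only page of class 1. The only missing page of $Q_i$ is now $t$, so $u_3=t$. This contradicts~\eqref{eq:walk}.

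\smallskip\noindent\emph{Claim D. Among three consecutive epochs that are not full, one has positive deficit.}

Suppose that epochs $i-1,i,i+1$ are not full and have deficit zero. Each then has $k-1$ pages and no waste. Let $P_{i-1}+y$ be the online cache at the start of epoch $i$. Both $x_i$ and $u_2$ are faults, and $u_2$ is not the bait $t$. So $u_2\notin P_{i-1}+y$, and~\eqref{eq:epoch} gives $Q_i=P_{i-1}+u_2+x_i$. At $u_2$ the algorithm evicts $y$, and its cache becomes $Q_i-t$. Hence $u_3=t$ and epoch $i$ is regular. It is settled by Claim~A, so $d_{i+1}\ge1$ by Claim~C, a contradiction.

\smallskip\noindent\emph{Summing the deficits.}
Cut the sequence of epochs into \emph{blocks} after each full epoch. A block consists of $r\ge0$ epochs that are not full, followed by a full one, which may be absent in the last block. Every block is preceded by a full epoch.

A block with $r\ge1$ has total deficit at least $1$. Indeed, only its full epoch can have negative deficit, and then only $-1$. By Claim~B, its first epoch has deficit at least $2$, or has deficit $1$ and is settled. In the latter case, by Claim~C, the next epoch, if there is one, is either full with deficit at least $0$ or not full with deficit at least $1$. By Claim~D, the total deficit is also at least $\lfloor r/3\rfloor-1$. The two bounds together show that it is at least $(r+1)/9$.

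A block with $r=0$ has non-negative deficit by Claim~B, and the rank drops when the deficit is zero. So there are at most $L$ consecutive blocks of deficit zero.

Let $d=\sum_i d_i$. There are at most $d$ blocks of positive deficit, and together they contain at most $9d$ epochs. The other blocks contain at most $L(d+1)$ epochs. Hence $\Opt(\sigma)\le(L+9)d+L$, and
\[
\Alg(\sigma)=(k-1)\Opt(\sigma)-d\le\Big(k-1-\frac1{L+9}\Big)\Opt(\sigma)+1 .
\]
\qed
\end{proof}

\section{Complexity of the Competitive Ratio}

We treat the exact value in Sect.~\ref{sec:exactalg} and Sect.~\ref{sec:lower}, additive approximation in Sect.~\ref{sec:approx}, and universal algorithms in Sect.~\ref{sec:universal}.

\subsection{Exact value: algorithm}
\label{sec:exactalg}

To play against the offline optimum on a finite graph, we need a short summary of the past. Its existence follows from the description of paging work functions in~\cite{KP00}. We include a proof based on the greedy algorithm for packing intervals~\cite{CL95}.

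\begin{lemma}\label{lem:summary}
Each walk $\sigma$ has a \emph{summary} of $O(n\log n)$ bits. From the summary of $\sigma$ and a request $r$, one can compute in polynomial time the summary of $\sigma r$ and the number $\Opt(\sigma r)-\Opt(\sigma)\in\{0,1\}$.
\end{lemma}

\begin{proof}
We may ignore immediate repetitions of a request. If the page requested at time $j$ was last requested at time $i$, let $I_j=\{i+1,\dots,j-1\}$. A set $F$ of such requests can all be hits if and only if each time lies in at most $k-1$ of the intervals $I_j$ with $j\in F$. The remaining slot is needed for the current request. Call such a set \emph{feasible}. Then $\Opt(\sigma)$ is the length of $\sigma$ minus the largest size of a feasible set.

It is optimal to accept requests greedily from left to right. To see this, let $F$ be a largest feasible set that agrees with the greedy choice for as long as possible. At a first disagreement $j$, the greedy algorithm accepts $j$ and $j\notin F$. Let $s$ be the first time in $I_j$ that lies in $k-1$ intervals of $F$, which exists by maximality. One of these intervals belongs to a request $j'>j$, and it contains all of $I_j$ from $s$ on. So $F+j-j'$ is feasible and agrees for longer, a contradiction.

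The summary lists the pages seen so far in order of last request. For each such page $p$, it records the largest number $\lambda(p)$ of accepted intervals that cover one time after the last request to $p$, with $\lambda(p)=0$ if there is no such time. A request to a page $r$ already seen is accepted if and only if $\lambda(r)<k-1$. If it is accepted, $\lambda(p)$ becomes $\max(\lambda(p),\lambda(r)+1)$ for the pages older than $r$. It increases by one for the pages more recent than $r$, except the most recent one. In all cases $r$ then moves to the front, with $\lambda(r)=0$.\qed
\end{proof}

\begin{lemma}\label{lem:exp}
The number $c_k(G)$ is rational and can be computed in time $2^{O(n\log n)}$.
\end{lemma}

\begin{proof}
Consider the game whose positions record the online cache and the summary, which includes the last request. The adversary picks the next request and the pager picks the eviction. The game graph has $\Lambda=2^{O(n\log n)}$ vertices. Each round has an online cost $f\in\{0,1\}$ and an increment $o\in\{0,1\}$ of $\Opt$. For a rational $c\ge0$, give the round the weight $c\cdot o-f$, and let the pager maximize.

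If the pager has a positional strategy under which all reachable cycles are non-negative, the total weight is bounded below, and this strategy is $c$-competitive. Otherwise the adversary has a positional strategy under which all reachable cycles are negative. The finitely many simple cycles remain negative for a slightly larger $c$, so $c_k(G)>c$.

Thus $c_k(G)\le c$ holds if and only if the pager wins. As there are finitely many positional strategies, one of them has ratio $c_k(G)$. This ratio is $0$ or the quotient of the two costs on a simple cycle. So it equals $a/b$ for some integers $0\le a\le\Lambda$ and $1\le b\le\Lambda$. We solve the game for each of these fractions, in time polynomial in $\Lambda$.\qed
\end{proof}

\subsection{Exact value: lower bound}
\label{sec:lower}

We reduce alternating computation to the exchange game through an intermediate game on the values of variables.

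\head{Repair games.}
A \emph{repair game} has \emph{cells} $1,\dots,m$ with finite non-empty alphabets $\Sigma_1,\dots,\Sigma_m$. A position $\alpha$ assigns a letter to each cell. The \emph{rule} of cell $i$ is a list of partial assignments, each defined on cell $i$ and on at most three other cells. A position is \emph{legal at $i$} if it extends a member of this list. In a round, the pager picks a cell $i$. The adversary must then give that cell a letter, possibly its present one, so that the resulting position is legal at $i$. Alphabets and rules are listed explicitly.

The pager acts like the scheduler of a self-stabilizing system~\cite{Dij74}, and the initial position is arbitrary. We therefore let him restart the simulated machine at any step, as the opponent does in~\cite{CDRR15}.

\begin{lemma}\label{lem:repair}
Fix an alternating Turing machine. Suppose that on a given input it uses $N$ tape squares, which include the input, and halts within $T$ steps on every branch. In time polynomial in $N$, one can build a repair game with $N+4$ cells and the following properties.
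\begin{enumerate}
\item If the machine accepts, the adversary can play forever from some position.
\item If it rejects, the pager wins within $O(N+T)$ rounds from every position.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A machine with restarts.}
A \emph{control state} is either a pair of a machine state and a head position $\ell$, or a symbol $\init_\ell$, where $1\le\ell\le N$. In both cases its \emph{address} is $\ell$. Each control state also carries a bit that is flipped at every step, so no step leaves the control state unchanged.

A \emph{configuration} $(p,\tau)$ consists of a control state $p$, with address $\ad(p)$, and a tape content $\tau$. In a \emph{step}, the pager picks $j\in\{0,1,2\}$. The adversary then picks a pair $(\gamma',p')$ from a set $\Delta(p,\tau_{\ad(p)},j)$, writes $\gamma'$ at address $\ad(p)$, and moves to $p'$. The sets $\Delta$ are as follows.
\begin{itemize}
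\item If $j=2$, the only option keeps the symbol and moves to $\init_1$.
\item If $j<2$ and the control state is $\init_\ell$, the only option writes the $\ell$-th symbol of the initial tape. It moves to $\init_{\ell+1}$, or, if $\ell=N$, to the initial state and head position of the machine.
\item If $j<2$ and the control state belongs to the machine, an existential state offers both transitions and a universal state offers transition $j$. An accepting state only flips the bit, and a rejecting state offers nothing. A head that would leave the $N$ squares stays in place.
\end{itemize}
Call a configuration \emph{good} if the adversary can make steps forever from it. If the machine accepts, the initial configuration is good. If it rejects, the pager wins within $N+T+2$ steps from every configuration: he restarts once and then steers the computation to a rejecting state.

\smallskip\noindent\emph{The cells.}
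There are tape cells $\tau_1,\dots,\tau_N$ and two cells $\sel,\sel'$ with letters in $\mathbb Z_3$. A cell $\rd$ holds a pair of a control state and a tape symbol. A cell $\wt$ holds a tuple $(p,\gamma,\gamma',p')$ of two control states $p\ne p'$ and two tape symbols. Below, $p,\gamma,\gamma',p'$ always denote the current components of $\wt$. A position is \emph{answered} if $\rd=(p,\gamma)$, and \emph{done} if $\tau_{\ad(p)}=\gamma'$. The rules are:
\[
\begin{array}{l@{\qquad}l}
\text{cell} & \text{the position is legal at this cell if}\\ \hline
\wt & \text{it is answered and }(\gamma',p')\in\Delta(p,\gamma,\sel)\\
\tau_\ell & \ad(p)\ne\ell\ \text{ or }\ \tau_\ell=\gamma'\\
\rd & \text{it is not done, or }\rd=(p',\tau_{\ad(p')})\\
\sel & \text{it is answered, or }\sel=\sel'\\
\sel' & \text{it is answered, or }\sel'=\sel+1
\end{array}
\]
Once the letter of $\wt$ is fixed, each rule involves at most three more cells, counting the cell to which the rule belongs. So the rules are lists of the required form and of polynomial size.

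A position is \emph{ready} if it is done and $\rd=(p',\tau_{\ad(p')})$. It then \emph{represents} the configuration $(p',\tau)$. A ready position is not answered, because $p\ne p'$.

\smallskip\noindent\emph{The machine rejects.}
From any position, the pager picks $\tau_{\ad(p)}$ and then $\rd$, which forces a ready position. From a ready position he simulates a step with a chosen $j$ as follows. Picking $\sel'$ and then $\sel$ increments $\sel$, so at most four rounds give $\sel=j$. He then picks $\wt$, which forces the adversary to choose an option of $\Delta$ for the represented configuration and for $j$. Finally he picks the addressed tape cell and then $\rd$. The position is now ready and represents the successor configuration. Each step takes at most seven rounds, which proves the second property.

\smallskip\noindent\emph{The machine accepts.}
The adversary keeps the position in one of two forms:
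\begin{enumerate}
\item[(a)] it is ready and represents a good configuration;
\item[(b)] it is legal at $\wt$, and the configuration with control state $p'$ and tape $\tau[\ad(p)\leftarrow\gamma']$ is good.
\end{enumerate}
A position of form (b) exists, since the initial configuration has a good successor.

In form (a), the position is legal at $\rd$ and at all tape cells, and the adversary leaves these unchanged. If the pager picks $\sel$ or $\sel'$, the adversary sets the required letter and stays in form (a). If the pager picks $\wt$, the adversary enters an option for $j=\sel$ that leads to a good configuration. This gives form (b).

In form (b), the position is answered. It is legal at $\wt$, $\sel$, $\sel'$ and all tape cells other than $\tau_{\ad(p)}$, and the adversary leaves these unchanged. If the pager picks $\tau_{\ad(p)}$, the adversary sets it to $\gamma'$ and stays in form (b). If the pager picks $\rd$, the adversary leaves it unchanged when the position is not done. Otherwise he sets it to $(p',\tau_{\ad(p')})$, which gives form (a).\qed
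\end{proof}

\head{The access graph.}
Fix a repair game with $m\ge3$ cells, and identify $\Sigma_i$ with $\mathbb Z_{s_i}$. A cell will be stored in two cached pages, so that replacing either page can produce any letter. Let $X_i$ be a set of $2s_i$ pages, numbered $0,\dots,2s_i-1$. The \emph{value} of a pair of distinct pages of $X_i$ is the sum of their numbers modulo $s_i$. For any page of $X_i$ and any letter, two numbers give the right sum. So each page belongs to a pair of each value. Put
\[
X=X_1\cup\dots\cup X_m,\qquad h=|X|-2m+1 .
\]

Take a partial assignment $\beta$ from the rule of cell $i$. For each cell $j$ in its domain, choose a pair in $X_j$ of value $\beta(j)$. Let $W$ be the union of these pairs and of the sets $X_j$ with $j$ outside the domain. Every $(i,W)$ obtained in this way is a \emph{pattern}. There are polynomially many patterns, and each satisfies $|W\cap X_i|=2$.

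Besides $X$, the graph has the following disjoint \emph{auxiliary classes}, of $h+3$ pages each:
\begin{itemize}
\item three classes $A$, $R$ and $R'$;
\item a class $B_J$ for each set $J$ that is one of $X_1,\dots,X_m$ or a singleton subset of $X$;
\item a class $U_{i,W}$ for each pattern $(i,W)$.
\end{itemize}
Let $B$ be the union of the classes $B_J$, and let $U$ be the union of the classes $U_{i,W}$. The edges are exactly the following.
\begin{enumerate}
\item Each page of $R$ is adjacent to all other pages outside $B$. Each page of $R'$ is adjacent to all other pages outside $A$.
\item The set $U$ is a clique, and each page of $A$ is adjacent to all of $B\cup U$.
\item A page $a\in X$ is adjacent to all of $B_J$ if $a\notin J$, and to all of $U_{i,W}$ if $a\in W$.
\item Each page of $U_{i,W}$ is adjacent to all of $B_{X_i}$.
\end{enumerate}
In particular, $X$, $A$ and $B$ are independent sets, and there is no edge between $X$ and $A$. Set $k=n-h$, and note that $k\ge5$.

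A set $D$ of $k+1$ pages omits only $h-1=|X|-2m$ pages. So it meets every auxiliary class and contains at least $2m$ pages of $X$. Call $D$ \emph{proper} if it contains exactly two pages of each $X_i$. A proper set contains all auxiliary pages, and the values of its pairs form a position $\alpha(D)$ of the repair game. By the definition of patterns, $\alpha(D)$ is legal at $i$ if and only if $D\cap X\subseteq W$ for some pattern $(i,W)$.

The classes $R$ and $R'$ link all pairs of pages except those within one cell. For a pair within $X_i$, each of them is blocked, by $B_{X_i}$ and by $A$ respectively. Only a pattern can then provide the link.

\begin{lemma}\label{lem:links}
The set $X$ is a reserve. Moreover, let $|D|=k+1$ and let $a,b\in D$ be distinct and non-adjacent. If $a,b\in X_i$ for some $i$, they are linked in $D$ if and only if $D\cap X\subseteq W$ for some pattern $(i,W)$. Otherwise they are always linked in $D$.
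\end{lemma}

\begin{proof}
We have $|X|=h+2m-1\ge h+4$. Let $z\in X$ and $x\in V$. If $x\in X\cup A\cup R'$, all pages of $A-x$ are common non-neighbours of $x$ and $z$. If $x\in B\cup R\cup U$, all pages of $B_{\{z\}}-x$ are. So $X$ is a reserve.

For the links, we distinguish four cases, up to exchanging $a$ and $b$.
\begin{enumerate}
\item Suppose $a\in A$. Then $b\notin B$, so any $u\in R\cap D$ is a common neighbour. The page $u$ dominates $V\setminus B$, and $a$ dominates $B$.
\item Suppose that neither page is in $A$ and that $a\in B\cup R\cup U$. Any $u\in R'\cap D$ is a common neighbour. It dominates $V\setminus A$, and $a$ dominates $A$.
\end{enumerate}
A page of $R'$ has non-neighbours only in $A$, so in the remaining cases $a,b\in X$.
\begin{enumerate}
\setcounter{enumi}{2}
\item Suppose that $a$ and $b$ belong to different cells. No index set $J$ contains both, so $\{a,b\}$ dominates $B$. Any $u\in R\cap D$ links them.
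\item Suppose $a,b\in X_i$, and let $u$ link them. Neither $a$ nor $b$ has a neighbour in $A$ or $B_{X_i}$. So $u$ lies in neither class and has a neighbour in each. The neighbours of $A$ form $R\cup B\cup U$, and among these only the classes $U_{i,W}$ are adjacent to $B_{X_i}$. Hence $u\in U_{i,W}$ for some pattern. As $X$ is independent, $u$ must be adjacent to all of $D\cap X$, that is, $D\cap X\subseteq W$.

Conversely, suppose $D\cap X\subseteq W$ and take $u\in U_{i,W}\cap D$. It dominates $D\cap X$, $A$, $R$, $R'$, $U$ and $B_{X_i}$. Every other class $B_J$ is adjacent to $a$ or to $b$.\qed
\end{enumerate}
\end{proof}

The lemma has three consequences for a set $D$ of $k+1$ pages:
\begin{itemize}
\item every auxiliary page of $D$ is central;
\item if a page of $X_i$ is central in $D$, then $|D\cap X_i|\le2$;
\item if $D$ is proper, a page of $D\cap X_i$ is central if and only if $\alpha(D)$ is legal at $i$.
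\end{itemize}

\begin{lemma}\label{lem:reduction}
If the adversary can play the repair game forever from some position, then $c_k(G)\ge k-1$. If the pager wins it within $L$ rounds from every position, then $c_k(G)\le k-1-1/(L+|X|+10)$.
\end{lemma}

\begin{proof}
We follow the set $D=C+x$ obtained after each move of the adversary in the exchange game.

Suppose that the adversary can play the repair game forever from $\alpha$. Take a proper set $D$ with $\alpha(D)=\alpha$ and an auxiliary page $x$. He starts in position $D-x$ and adds $x$. Whenever the pager removes an auxiliary page, he adds it back. Whenever the pager removes a page of $X_i$, he consults his strategy for the choice of cell $i$ and obtains a letter. He adds a page of $X_i$ that forms, with the remaining one, a pair of this value. The new set is proper and its position is legal at $i$, so the added page is central. He thus plays forever, and Lemma~\ref{lem:adv} applies.

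Now suppose that the pager wins the repair game within $L$ rounds from every position. If $D$ is not proper, then $|D\cap X_i|\ge3$ for some $i$, because $|D\cap X|\ge2m$. The pager removes a page of this $X_i$ other than the one just added. This lowers the quantity $\sum_j\max(0,|D\cap X_j|-2)$, and adding a central page cannot raise it. So after at most $|X|+1$ moves of the adversary, $D$ is proper.

From then on, the pager picks a cell $i$ according to his strategy in $\alpha(D)$. He removes a page of $D\cap X_i$ other than the one just added. All auxiliary pages are present, and a third page of another cell would not be central. So the adversary must add a page of $X_i$. The new set is proper, and centrality means that its position is legal at $i$. This is a round of the repair game.

Hence the pager wins the exchange game within $L+|X|+1$ rounds and removes only pages of the reserve $X$. Lemma~\ref{lem:pager} applies.\qed
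\end{proof}

\head{Summary.}
The algorithm of Sect.~\ref{sec:exactalg} and the two reductions give our main result.

\begin{theorem}\label{thm:exact}
Given an undirected access graph $G$, a cache size $k$ and a rational $c$, deciding whether $c_k(G)\ge c$ is EXPTIME-complete. It is EXPTIME-hard already for $c=k-1$.
\end{theorem}

\begin{proof}
Membership follows from Lemma~\ref{lem:exp}. For hardness, take an alternating polynomial-space machine for a language in EXPTIME. Lemmas~\ref{lem:repair} and~\ref{lem:reduction} give, in polynomial time, a graph and a cache size such that $c_k(G)\ge k-1$ if the input is accepted and $c_k(G)<k-1$ if it is rejected.\qed
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:exp} does not use the symmetry of the edges. So Theorem~\ref{thm:exact} also holds for directed access graphs.
\end{remark}

\subsection{Additive approximation}
\label{sec:approx}

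The gap guaranteed in Theorem~\ref{thm:exact} is exponentially small. We now show that a superpolynomially small gap is unavoidable, unless PSPACE $=$ EXPTIME.

\head{Algorithm.}
Both players can return to a situation of their choice at polynomial cost. It is therefore enough to study walks of polynomial offline cost.

\begin{lemma}\label{lem:pspace}
Given $G$, $k$ and a rational $\varepsilon>0$, one can compute $c_k(G)$ with additive error at most $\varepsilon$, and run an online algorithm of ratio at most $c_k(G)+\varepsilon$, in space polynomial in the input size and $1/\varepsilon$.
\end{lemma}

\begin{proof}
A walk stays in one component, so we treat the components separately and assume that $G$ is connected. Let $H=k+\lceil 2n^2/\varepsilon\rceil$. Let $v$ be the least number such that some online algorithm has at most $v$ faults on every walk with $\Opt\le H$. The guarantee for LRU~\cite{ST85} gives $v\le kH$. We claim that
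\begin{equation}\label{eq:sandwich}
\frac{v-k}{H+n}\le c_k(G)\le\frac{v}{H-k}.
\end{equation}
The two bounds differ by at most $k(n+k+1)/(H-k)\le\varepsilon$.

For the upper bound, cut the walk online into maximal segments whose offline cost from an empty cache is at most $H$. At the start of each segment, empty the cache and run an algorithm that achieves $v$. Every segment but the last has offline cost exactly $H$ from an empty cache, and hence at least $H-k$ from any cache.

For the lower bound, let $\Alg$ be an online algorithm that has served a walk $\rho$. Define a second algorithm as follows. On a walk $\sigma$, it simulates $\Alg$ on $\rho$ and then along a shortest path to the first page of $\sigma$. It loads the resulting cache and imitates $\Alg$ from there. It pays at least $v$ on some $\sigma$ with $\Opt(\sigma)\le H$. On the corresponding extension of $\rho$, the algorithm $\Alg$ pays at least $v-k$, while $\Opt$ grows by at most $H+n$. Repeating the argument proves~\eqref{eq:sandwich}.

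It remains to compute $v$. A state consists of the online cache, the summary of Lemma~\ref{lem:summary} and the current value of $\Opt$. Consider whether the adversary can force $j\ge1$ further faults from a state while keeping $\Opt\le H$. He can do so if and only if he can produce a sequence of hits followed by a fault, within this bound, such that he can force $j-1$ further faults after every possible eviction. Finding the hits is a reachability question on states of polynomial size, so it takes polynomial space. The recursion has depth at most $kH+1$, and it yields $v$. An algorithm achieving $v$ always chooses an eviction that minimizes the number of further faults the adversary can force.\qed
\end{proof}

\head{Lower bound and summary.}
For a machine that runs in polynomial time, the reduction of Sect.~\ref{sec:lower} has an inverse polynomial gap.

\begin{theorem}\label{thm:approx}
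Given $G$, $k$, a rational $c$ and an integer $1/\varepsilon$ in unary, distinguishing $c_k(G)\ge c$ from $c_k(G)\le c-\varepsilon$ is PSPACE-complete.
\end{theorem}

\begin{proof}
For membership, apply Lemma~\ref{lem:pspace} with error $\varepsilon/3$. For hardness, take an alternating polynomial-time machine for a language in PSPACE. The bound $L=O(N+T)$ of Lemma~\ref{lem:repair} is then polynomial. Apply Lemma~\ref{lem:reduction}, and put $c=k-1$ and $1/\varepsilon=L+|X|+10$.\qed
\end{proof}

\subsection{On universal algorithms}
\label{sec:universal}

A \emph{universal} paging algorithm is a deterministic program that reads $G$ and $k$ and then serves requests one at a time. Its space includes everything that it retains between requests. Its running time is unrestricted.

\begin{theorem}\label{thm:universal}
There is a universal algorithm that, given also $\varepsilon>0$, has ratio at most $c_k(G)+\varepsilon$ and uses space polynomial in the input size and $1/\varepsilon$. If a universal algorithm using space polynomial in $n$ has ratio exactly $c_k(G)$ for all $G$ and $k$, then PSPACE $=$ EXPTIME.
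\end{theorem}

\begin{proof}
The first statement is part of Lemma~\ref{lem:pspace}. For the second, combine the memory and cache of the algorithm with the summary of Lemma~\ref{lem:summary}. This gives a graph whose vertices have polynomial size and whose edges, one for each permitted request, are computable in polynomial space.

For a reachable cycle, let $f$ be its online cost and $o$ its total increment of $\Opt$. The algorithm has finite ratio, so $o=0$ implies $f=0$. Its ratio is therefore the largest value of $f/o$ over the reachable simple cycles with $o>0$, or $0$ if there is none. Thus $c_k(G)\ge k-1$ if and only if some reachable cycle, no longer than the number of vertices, has $o>0$ and $f\ge(k-1)o$. Such a cycle can be guessed edge by edge with counters of polynomially many bits. By Savitch's theorem, the problem that is EXPTIME-hard by Theorem~\ref{thm:exact} then lies in PSPACE.\qed
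\end{proof}

\section{Discussion}

\head{Conclusion.}
The deterministic competitive ratio of an access graph is EXPTIME-complete to compute and PSPACE-complete to approximate with inverse polynomial error. The difference comes from long walks that keep changing the set of pages in use. Against such walks, an optimal algorithm may have to solve a game of exponential length in order to save one fault. A paging algorithm with polynomial memory can make the loss from ignoring this game as small as any inverse polynomial. It cannot always remove the loss, unless PSPACE $=$ EXPTIME.

\head{Future work.}
Our graphs are dense, and the number $n-k$ of absent pages grows with the input. We leave open the exact complexity for graphs of bounded degree and for a fixed value of $n-k$. We also do not treat randomized algorithms, for which Lemma~\ref{lem:adv} has no direct analogue: an oblivious adversary does not know which page is missing.

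\end{document}
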